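\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pb}{\mathbf{p}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\tree}{\mathbb{T}_{d,n}}

\begin{document}
\title{A Short Proof of Uniqueness for the 3-State\\ Antiferromagnetic Potts Model on the Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galanis, Goldberg and Yang proved that the 3-state antiferromagnetic Potts model with parameter
$\beta\in(0,1)$ has uniqueness on the $d$-ary tree whenever $\beta\geq 1-3/(d+1)$. Their proof is
computer-assisted. Later proofs, including the recent one of Wu, Xu and Yang for any number of
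states, replace the computer by a series of analytic estimates.

We give an elementary proof of about two pages. It shows that one explicit ratio of linear
functions of the marginals decreases at every step of the tree recursion. The proof takes no
derivatives and needs no preliminary bounds on the marginals. A single calculation covers all
$d\geq 2$ and all $\beta$ in the range, including the critical point and the binary tree.
\end{abstract}

\section{Introduction}

The Potts model describes a random assignment of \emph{colours} from $[q]=\{1,\ldots,q\}$ to the
vertices of a finite graph $G=(V,E)$. Given a parameter $\beta>0$, an assignment
$\sigma\colon V\to[q]$, called a \emph{configuration}, receives a weight which has one factor
$\beta$ for each edge whose endpoints have the same colour. Normalising the weights gives the
\emph{Gibbs distribution} $\Pr_G[\cdot]$. We consider the \emph{antiferromagnetic} range $\beta<1$,
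in which neighbours tend to disagree. Its limiting case $\beta=0$ is the model of uniformly random
proper colourings.

On an infinite graph, the basic question is whether the colours of distant vertices can bias the
colour of a given vertex. If they cannot, the model is said to have \emph{uniqueness}. The answer
on regular trees matters for algorithms. For $q=2$, the uniqueness threshold of the tree separates
the parameters for which approximate counting on bounded-degree graphs is tractable from those for
which it is hard~\cite{SST,SlySun}. For even $q\geq 4$, hardness below the threshold is also
known~\cite{GSV}.

Locating the threshold is difficult for $q\geq 3$ because it is not clear which boundary condition
is the worst. On the $d$-ary tree, uniqueness fails for $\beta<1-q/(d+1)$ \cite{PLM,GSV}, and
Jonasson~\cite{Jonasson} proved that it holds for proper colourings when $q>d+1$. For $\beta>0$,
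Galanis, Goldberg and Yang~\cite{GGY} determined the threshold for $q=3$. De Boer, Buys and
Regts~\cite{dBBR} reproved their theorem without its computer calculations and settled $q=4$,
$d\geq 4$. Bencs, de Boer, Buys and Regts~\cite{BdBBR} treated each $q\geq5$ for large $d$.
Finally, Wu, Xu and Yang~\cite{WXY} determined the threshold for all $q$ and $d$. Here we return to
$q=3$ and show that it has a much simpler proof.

\subsection{Our result}

From now on $q=3$. Write $\tree$ for the complete $d$-ary tree of height $n$, with root $v_{d,n}$
and leaf set $\Lambda_{d,n}$. (For $n=0$, the root is the only leaf.) Each boundary condition
$\tau\colon\Lambda_{d,n}\to[3]$ determines a \emph{root marginal} $\pb^{n,\tau}$, whose entries are
\[
p^{n,\tau}_c=\Pr\nolimits_{\tree}[\sigma(v_{d,n})=c\mid\sigma(\Lambda_{d,n})=\tau],\qquad c\in[3].
\]

\begin{definition}\label{def:uniq}
We say that \emph{uniqueness} holds on the $d$-ary tree if
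$\max_{\tau,c}\big|p^{n,\tau}_c-\tfrac13\big|\to0$ as $n\to\infty$.
\end{definition}

Our contribution is a new proof of the main theorem of~\cite{GGY}.

\begin{theorem}\label{thm:main}
The $3$-state Potts model has uniqueness on the $d$-ary tree if $d\geq3$ and
$\beta\in[\frac{d-2}{d+1},1)$, and also if $d=2$ and $\beta\in(0,1)$.
\end{theorem}

Neither interval can be extended to smaller $\beta$. For $d\geq 3$ this is the non-uniqueness
result quoted above. For $d=2$ and $\beta=0$, suitable colours on the leaves force the colour of
the root~\cite{BW}.

\subsection{Application}

As observed in~\cite{GGY}, Theorem~\ref{thm:main} supplies the hypothesis of a sampling theorem of
Blanca et al.~\cite[Theorem~2.7]{Blanca}. The consequence is that, for $d\geq2$ and
$\frac{d-2}{d+1}<\beta<1$, there are a constant $\delta>0$ and a polynomial-time algorithm with the
following property. For all but an $o(1)$ fraction of the $(d+1)$-regular graphs on $n$ vertices,
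the law of its output is within total variation distance $O(n^{-\delta})$ of the Gibbs
distribution.

\section{Proof Approach}\label{sec:approach}

We begin by recalling the three existing proofs of Theorem~\ref{thm:main}. Galanis, Goldberg and
Yang~\cite{GGY} follow Jonasson in tracking the largest ratio $p_i/p_j$ of two entries of the root
marginal. They first bound it by $53/27$ and then contract it with a two-step recursion, using
computer algebra in both stages. De Boer, Buys and Regts~\cite{dBBR} use the one-step recursion and
a two-parameter family of hexagons in logarithmic coordinates. They approximate these regions from
inside and outside by polytopes in the original coordinates, and verify the resulting inequalities
for the parameters. Wu, Xu and Yang~\cite{WXY} use the potential
$\sum_i p_i^{\gamma}/(p_1\cdots p_q)^{\gamma/q}$ with $\gamma=3(d+1)/(2d)$. Its decrease rests on a
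logarithmic optimisation problem over the simplex and on the positivity of a transcendental
function with a zero of order four. A further estimate is needed when $q=d+1$, which for three
colours is the binary tree.

Our proof borrows from all three. One-step invariant hexagons appear in~\cite{dBBR}, and the scheme
of a strictly decreasing one-step potential followed by compactness appears in~\cite{WXY}.
From~\cite[Section~6]{GGY} we take the idea of reducing to three types of two-valued vectors, and of
trading two vectors of opposite types for two of the remaining type. We also use the subadditivity
of $\tanh$, which is familiar from the Ising model on trees. The new ingredient is the
ratio~\eqref{eq:phi} below, together with Lemmas~\ref{lem:edge} and~\ref{lem:product}, which
analyse it by a few lines of algebra. No result from the cited papers is used. Unlike the proof
in~\cite{WXY}, ours is only for $q=3$.

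\subsection{A ratio for proving Theorem~\ref{thm:main}}

Fix $d$ and $\beta$ as in Theorem~\ref{thm:main}, and set
\[
a=1-\beta,\qquad b=2+\beta.
\]
The inequality $\beta\geq\frac{d-2}{d+1}$ is equivalent to $da\leq b$. Hence, in both cases of the
theorem,
\begin{equation}\label{eq:range}
d\geq2,\qquad 0<a<1,\qquad b>2,\qquad da\leq b.
\end{equation}
Let $\triangle$ be the set of probability vectors in $\mathbb{R}^3$. For $\pb\in\triangle$, define
\begin{equation}\label{eq:phi}
\Phi(\pb)=\max_{i\neq j}\ \frac{p_i-p_j}{1+\beta p_i+(1+\beta)p_j}.
\end{equation}
The denominators lie in $[1,3]$. So $\Phi$ is continuous and takes values in $[0,1]$, and
\begin{equation}\label{eq:controls}
\max_{c}\big|p_c-\tfrac13\big|\leq\max_{i\neq j}\,(p_i-p_j)\leq3\,\Phi(\pb).
\end{equation}

\subsection{The one-step recursion}

The \emph{message} of $\pb\in\triangle$ is the vector $(1-ap_1,\,1-ap_2,\,1-ap_3)$. Its entries are
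at least $\beta>0$. For $\pb^{(1)},\ldots,\pb^{(d)}\in\triangle$, let
$F(\pb^{(1)},\ldots,\pb^{(d)})$ be the entrywise product of their messages, rescaled to have
sum~$1$. Since messages are positive, $F\colon\triangle^d\to\triangle$ is continuous. The following
standard fact is proved in Section~\ref{sec:recursion}.

\begin{proposition}\label{prop:rec}
Let $n\geq1$ and $\tau\colon\Lambda_{d,n}\to[3]$. Let $\tau_1,\ldots,\tau_d$ be the restrictions of
$\tau$ to the subtrees rooted at the children of $v_{d,n}$. Then
$\pb^{n,\tau}=F(\pb^{n-1,\tau_1},\ldots,\pb^{n-1,\tau_d})$.
\end{proposition}

Theorem~\ref{thm:main} will follow from the fact that $F$ decreases $\Phi$.

\begin{proposition}\label{prop:decrease}
Let $t>0$, and let $\pb^{(1)},\ldots,\pb^{(d)}\in\triangle$ satisfy $\Phi(\pb^{(r)})\leq1/t$ for
all $r\in[d]$. Then $\Phi\big(F(\pb^{(1)},\ldots,\pb^{(d)})\big)<1/t$.
\end{proposition}

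\subsection{A linear condition}

Fix $t>0$. For each real $s$, consider the linear form
\[
L_s(z_1,z_2,z_3)=(t+s)z_2+z_3-(t+1-s)z_1.
\]

\begin{definition}
A vector $\zb\in\mathbb{R}^3$ is \emph{$s$-balanced} if $L_s(z_i,z_j,z_k)\geq0$ for all six
orderings $(i,j,k)$ of the colours. It is \emph{strictly $s$-balanced} if all six inequalities are
strict.
\end{definition}

The ratio $\Phi$ is chosen so that a bound on it becomes a condition of this form, both for a
marginal and for its message.

\begin{lemma}\label{lem:edge}
Let $\pb\in\triangle$.
\begin{enumerate}
\item\label{it:in} If $\Phi(\pb)\leq1/t$, then the message of $\pb$ is $a$-balanced.
\item\label{it:out} If $\pb$ is strictly $b$-balanced, then $\Phi(\pb)<1/t$.
\end{enumerate}
\end{lemma}

The second lemma describes the effect of multiplying messages. It is the only place where the
threshold condition $da\leq b$ is needed.

\begin{lemma}\label{lem:product}
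The entrywise product of $d$ positive $a$-balanced vectors is strictly $b$-balanced.
\end{lemma}

Lemmas~\ref{lem:edge} and~\ref{lem:product} are proved in Sections~\ref{sec:recursion}
and~\ref{sec:product}, respectively.

\section{Deducing uniqueness}

We first show how the two lemmas and the recursion give the theorem.

\begin{proof}[Proof of Proposition~\ref{prop:decrease}]
By Item~\ref{it:in} of Lemma~\ref{lem:edge}, the $d$ messages are $a$-balanced. By
Lemma~\ref{lem:product}, their product is strictly $b$-balanced, and so is its positive multiple
$F(\pb^{(1)},\ldots,\pb^{(d)})$. Now apply Item~\ref{it:out} of Lemma~\ref{lem:edge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi_n=\max_\tau\Phi(\pb^{n,\tau})$ and $\phi=\limsup_n\phi_n\in[0,1]$. By
\eqref{eq:controls}, it is enough to show that $\phi=0$.

For each $n\geq1$, Proposition~\ref{prop:rec} provides a tuple $P_n\in\triangle^d$ such that
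$\Phi(F(P_n))=\phi_n$ and every component $\pb$ of $P_n$ has $\Phi(\pb)\leq\phi_{n-1}$. As
$\triangle^d$ is compact, there is a subsequence along which $\phi_n\to\phi$ and $P_n$ converges to
some $P\in\triangle^d$. By continuity, $\Phi(F(P))=\phi$ and every component $\pb$ of $P$ has
$\Phi(\pb)\leq\phi$. If $\phi>0$, this contradicts Proposition~\ref{prop:decrease} with $t=1/\phi$.
\end{proof}

\section{Marginals and messages --- Proof of Proposition~\ref{prop:rec} and
Lemma~\ref{lem:edge}}\label{sec:recursion}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
Let $Z_r$ be the total weight of the configurations of the $r$-th subtree that agree with $\tau_r$,
and write $\pb^{(r)}=\pb^{n-1,\tau_r}$. If the root has colour $c$, then this subtree and the edge
above it contribute $Z_r\big(\beta p^{(r)}_c+1-p^{(r)}_c\big)=Z_r\big(1-ap^{(r)}_c\big)$. These
contributions multiply, and the factor $\prod_rZ_r$ cancels on normalising.
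\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Let $\mb$ be the message of $\pb$, and let $(i,j,k)$ be an ordering of the colours. Put
\[
D_{ij}=1+\beta p_i+(1+\beta)p_j-t(p_i-p_j).
\]
Substituting $p_k=1-p_i-p_j$, and using $L_a(1,1,1)=2a$ in the second line, we get
\begin{align*}
L_b(p_i,p_j,p_k)&=(t+2+\beta)p_j+p_k-(t-1-\beta)p_i=D_{ij},\\
L_a(m_j,m_i,m_k)&=2a-a\big((t+1-\beta)p_i+p_k-(t+\beta)p_j\big)=aD_{ij}.
\end{align*}
By \eqref{eq:phi}, $\Phi(\pb)\leq1/t$ means that every $D_{ij}$ is non-negative, and
$\Phi(\pb)<1/t$ means that every $D_{ij}$ is positive. Both items follow.
\end{proof}

\section{Multiplying balanced vectors --- Proof of Lemma~\ref{lem:product}}\label{sec:product}

For $s>0$ and $x\geq0$, let
\[
f_s(x)=\frac{s-x}{s+x}.
\]
This function is strictly decreasing in $x$, and
\begin{equation}\label{eq:sub}
f_s(x)f_s(y)=f_s\Big(\frac{x+y}{1+xy/s^2}\Big)>f_s(x+y)\qquad\text{for all }x,y>0.
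\end{equation}
(This is the subadditivity of $\tanh$ in rational form.)

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Let $\zb$ be the product. By symmetry among the colours, we only need to prove that
\begin{equation}\label{eq:goal}
L_b(z_1,z_2,z_3)=(t+b)z_2+z_3-(t+1-b)z_1>0.
\end{equation}
This is immediate if $t+1\leq b$, since $\zb$ is positive. So assume that $t+1>b$. By
\eqref{eq:range} we then have $t>1>a$, so the numbers
\[
X=f_{t+1}(a),\qquad Y=f_t(a)
\]
lie in $(0,1)$.

\medskip\noindent{\bf Step 1: Reducing to three types of factors.}
Call a vector \emph{extremal} if it is a permutation of $(1,X,X)$, $(1,1,Y)$ or $(1,1,1)$. Every
$a$-balanced vector $\mb$ is a non-negative combination of extremal vectors. To see this, permute
its entries so that $m_1\geq m_2\geq m_3$. The three listed vectors form a basis of $\mathbb{R}^3$,
so we can write
\[
\mb=\lambda_1(1,X,X)+\lambda_2(1,1,Y)+\lambda_3(1,1,1).
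\]
Since $L_a(1,X,X)=L_a(1,Y,1)=0$, we have
\[
(1-X)\lambda_1=m_1-m_2,\qquad(1-Y)\lambda_2=m_2-m_3,\qquad2a\lambda_3=L_a(m_1,m_3,m_2),
\]
and all three right-hand sides are non-negative.

The expression in \eqref{eq:goal} is linear in each of the $d$ factors of $\zb$, and no factor is
the zero vector. It therefore suffices to prove \eqref{eq:goal} when all factors are extremal.
Rescale each factor to have first entry~$1$. It is now one of
\[
(1,X,X),\qquad(1,Y,1),\qquad(1,1,Y),
\]
or else all of its entries are at least $1$. In the latter case we replace it by $(1,X,X)$, which
only lowers the expression in \eqref{eq:goal}.

Suppose that the three types occur $d_0$, $d_1$ and $d_2$ times, where $d_0+d_1+d_2=d$. Then
$\zb=(1,X^{d_0}Y^{d_1},X^{d_0}Y^{d_2})$. If $d_1<d_2$, then exchanging $d_1$ and $d_2$ lowers the
expression in \eqref{eq:goal}, because $t+b>1$ and $Y<1$. So we may assume that $d_1\geq d_2$.
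After division by $X^{d_0}Y^{d_2}$, our goal becomes
\begin{equation}\label{eq:goal2}
(t+b)Y^{d_1-d_2}+1>\frac{t+1-b}{X^{d_0}Y^{d_2}}.
\end{equation}

\medskip\noindent{\bf Step 2: Proving \eqref{eq:goal2}.}
Put $v=(d_1-d_2)a\geq 0$ and $u=b-v$. Since $da\leq b$, we have
\[
(d_0+2d_2)a\leq u\leq b<t+1.
\]
Also $2t>t+1>2a$, so $Y=f_{2t}(2a)>f_{t+1}(2a)>0$. Repeated use of \eqref{eq:sub} now gives
\begin{equation}\label{eq:powers}
Y^{d_1-d_2}\geq f_t(v),\qquad
X^{d_0}Y^{d_2}\geq f_{t+1}\big((d_0+2d_2)a\big)\geq f_{t+1}(u)>0.
\end{equation}
The bound on $Y^{d_1-d_2}$ is strict if $d_1-d_2\geq2$, and the bound on $X^{d_0}Y^{d_2}$ is strict
if $d_0+2d_2\geq2$. Using \eqref{eq:powers} and $b=u+v$, we can estimate the two sides of
\eqref{eq:goal2}:
\begin{align}
(t+b)Y^{d_1-d_2}+1&\geq(t+u+v)\,\frac{t-v}{t+v}+1
   =t+1+u-v-\frac{2uv}{t+v},\label{eq:left}\\[4pt]
\frac{t+1-b}{X^{d_0}Y^{d_2}}&\leq(t+1-u-v)\,\frac{t+1+u}{t+1-u}
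   =t+1+u-v-\frac{2uv}{t+1-u}.\label{eq:right}
\end{align}
The final expressions differ only in their denominators, and $t+v>t+1-u>0$ because $u+v=b>1$. This
proves \eqref{eq:goal2} when $uv>0$.

When $uv=0$, the final expressions are equal. If $u=0$, then $d_0=d_2=0$ and $d_1=d\geq2$, so
\eqref{eq:left} is strict. If $v=0$, then $d_0+2d_2=d\geq2$, so \eqref{eq:right} is strict. Thus
\eqref{eq:goal2} holds in all cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BdBBR}
F.~Bencs, D.~de Boer, P.~Buys, and G.~Regts.
Uniqueness of the Gibbs measure for the anti-ferromagnetic Potts model on the infinite
$\Delta$-regular tree for large $\Delta$.
\emph{J. Stat. Phys.}, 190:140, 2023.

\bibitem{Blanca}
A.~Blanca, A.~Galanis, L.~A. Goldberg, D.~\v{S}tefankovi\v{c}, E.~Vigoda, and K.~Yang.
Sampling in uniqueness from the Potts and random-cluster models on random regular graphs.
\emph{SIAM J. Discrete Math.}, 34(1):742--793, 2020.

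\bibitem{dBBR}
D.~de Boer, P.~Buys, and G.~Regts.
Uniqueness of the Gibbs measure for the 4-state anti-ferromagnetic Potts model on the regular tree.
\emph{Combin. Probab. Comput.}, 32(1):158--182, 2023.

\bibitem{BW}
G.~R. Brightwell and P.~Winkler.
Random colorings of a Cayley tree.
In \emph{Contemporary Combinatorics}, Bolyai Soc. Math. Stud.~10, pages 247--276, 2002.

\bibitem{GGY}
A.~Galanis, L.~A. Goldberg, and K.~Yang.
Uniqueness for the 3-state antiferromagnetic Potts model on the tree.
\emph{Electron. J. Probab.}, 23:1--43, 2018. arXiv:1804.03514.

\bibitem{GSV}
A.~Galanis, D.~\v{S}tefankovi\v{c}, and E.~Vigoda.
Inapproximability for antiferromagnetic spin systems in the tree nonuniqueness region.
\emph{J. ACM}, 62(6):50, 2015.

\bibitem{Jonasson}
J.~Jonasson.
Uniqueness of uniform random colorings of regular trees.
\emph{Statist. Probab. Lett.}, 57(3):243--248, 2002.

\bibitem{PLM}
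F.~Peruggi, F.~di Liberto, and G.~Monroy.
The Potts model on Bethe lattices. I. General results.
\emph{J. Phys. A}, 16(4):811--827, 1983.

\bibitem{SST}
A.~Sinclair, P.~Srivastava, and M.~Thurley.
Approximation algorithms for two-state anti-ferromagnetic spin systems on bounded degree graphs.
\emph{J. Stat. Phys.}, 155(4):666--686, 2014.

\bibitem{SlySun}
A.~Sly and N.~Sun.
Counting in two-spin models on $d$-regular graphs.
\emph{Ann. Probab.}, 42(6):2383--2416, 2014.

\bibitem{WXY}
W.~Wu, Y.~Xu, and K.~Yang.
The sharp uniqueness threshold for the antiferromagnetic Potts model on regular trees.
arXiv:2611.32635, 2026.

\end{thebibliography}
\end{document}
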